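\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\Ex}{\mathbb{E}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{id}
\newcommand{\lr}[2]{\langle #1,#2\rangle}

\title{Rigidity of $\varphi$-exponential distributions in Wasserstein geometry and under an evolution equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Takatsu proved that the space $\NN_\varphi$ of $\varphi$-exponential distributions with mean and covariance parameters is convex in Wasserstein geometry, or stable under a nonlinear Fokker--Planck equation, only if $\varphi$ is a power.
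We show that one curve is enough: a single geodesic or a single solution in $\NN_\varphi$, other than a translation, forces $\varphi$ to be a power on the range of its densities.
We also show that enlarging the space does not help.
On $\R^d$ with $d\ge2$, every finite-dimensional convex set containing $\NN_\varphi$ consists of possibly degenerate $q$-Gaussian measures.
For increasing $\varphi$, every stable $\varphi$-exponential family with $|x|^2$ among its statistics consists of $q$-Gaussian measures.
\footnote[0]{{\bf keywords:} $\varphi$-exponential distribution, $q$-Gaussian measure, Wasserstein geodesic, nonlinear Fokker--Planck equation.}
\end{abstract}

\section{Introduction}
The Gaussian measures on $\R^d$ form an exponential family, a convex subset of the Wasserstein space, and an invariant set of the Fokker--Planck equation with quadratic potential.
It is natural to ask which other families combine these properties.

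Naudts~\cite{N} replaced the exponential function by a deformation $\exp_\varphi$ depending on a positive function $\varphi$.
Applying $\exp_\varphi$ to concave quadratic polynomials gives a space $\NN_\varphi$ of probability measures.
For $\varphi(s)=s^q$ these are the $q$-Gaussian measures, among which we count the Gaussian measures ($q=1$).
They form a convex set~\cite{qT}, and they are stable under an equation of porous medium type (\cite{OW}, see also~\cite{DM}).
Takatsu~\cite[Proposition~4.4, Theorem~5.1]{T} proved the converse for $d\ge2$ and increasing $\varphi$ with suitable growth at $0$ and $\infty$.
Namely, $\varphi$ is a power if the completion of $\NN_\varphi$ is convex, or if $\varphi(0)=0$ and $\NN_\varphi$ is stable.
Her proof for convexity follows a geodesic ray from a Dirac measure through all scales.

We strengthen this characterization in two directions.
First, the hypothesis on the whole space can be replaced by a hypothesis on one curve.
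If $\NN_\varphi$ contains one geodesic segment or one solution, however short, which is not a translation, then $\varphi$ is a power on the range of the densities along it
(Theorems~\ref{th:geo} and~\ref{th:sol}).
This holds for every $d\ge1$ and every positive continuous $\varphi$.
It determines exactly which pairs in $\NN_\varphi$ are joined by a geodesic inside $\NN_\varphi$.

Second, neither property can be recovered by adding parameters.
For $d\ge2$, if $\NN_\varphi$ lies in any convex set of finite topological dimension, then $\varphi$ is a power and that set lies in the closure of the space of $q$-Gaussian measures (Theorem~\ref{th:hull}).
In particular, the Gaussian measures, degenerate ones included, form a maximal finite-dimensional convex set.
For increasing $\varphi$, if a $\varphi$-exponential family with finitely many continuous statistics, one of them $|x|^2$, is stable, then $\varphi$ is a power and the family consists of $q$-Gaussian measures (Theorem~\ref{th:stable}).

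Optimal maps between elliptical distributions with a common profile are affine~\cite{G}; see~\cite{AR,BCMR} for recent work on transport between elliptical distributions.
In $\NN_\varphi$ the profile varies with the scale, so the optimal maps are not explicit, and this is the main difficulty in Theorem~\ref{th:geo}.
By contrast, Theorem~\ref{th:sol} is a short refinement of the computation in~\cite{T}.
Theorem~\ref{th:stable} is related to the theory of invariant subspaces~\cite{GS}.
There, spaces of quartic polynomials are known to be invariant for special exponents (see also~\cite{S}), which lie outside the range of finite second moments.

Section~2 fixes the notation, and Section~3 gives criteria for $\varphi$ to be a power.
Convexity is treated in Section~4 and stability in Section~5.

\section{Preliminaries}
\subsection{Wasserstein geometry}
Let $(\PP_2,W_2)$ be the $L^2$-Wasserstein space over $\R^d$.
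We identify an absolutely continuous measure with its density.
A subset of $\PP_2$ is \emph{convex} if any two of its points are joined by a geodesic lying in it.
We use the following standard facts.

\begin{theorem}[{\cite[Chapters~5--9]{V}, \cite[Sections~6.2, 8.5]{AGS}}]\label{th:OT}
Let $\rho,\nu\in\PP_2$ with $\rho$ absolutely continuous.
\begin{enumerate}
\item[\rm(1)] There is a $\rho$-a.e.\ unique gradient $T_\rho^\nu$ of a convex function pushing $\rho$ to $\nu$, and it induces the unique optimal coupling.
The unique geodesic from $\rho$ to $\nu$ is $[(1-t)\id+tT_\rho^\nu]_\sharp\rho$, and it is absolutely continuous for $t<1$.
\item[\rm(2)] The field $T_\rho^\nu-\id$ lies in the closure of $\{\nabla\psi\mid\psi\in C_c^\infty(\R^d)\}$ in $L^2(\rho;\R^d)$.
\item[\rm(3)] If $\rho_n\to\rho$ and $\nu_n\to\nu$ in $\PP_2$, then the optimal couplings converge in the Wasserstein space over $\R^{2d}$.
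In particular $T_\rho^{\nu_n}\to T_\rho^\nu$ in $L^2(\rho;\R^d)$.
\end{enumerate}
\end{theorem}

If $\rho$ and $\nu$ are invertible affine images of one spherically symmetric density, then $T_\rho^\nu$ is affine.
Its linear part is the positive definite matrix carrying one covariance matrix to the other (\cite{G}, \cite[Proposition~4.3]{T}).

Dimension always means topological dimension, which never exceeds Hausdorff dimension.

\begin{lemma}\label{lem:dim}
Let $\CC\subset\PP_2$ be convex of dimension $N<\infty$, and let $\rho\in\CC$ be absolutely continuous.
Then the fields $T_\rho^\nu-\id$, $\nu\in\CC$, span a space of dimension at most $N$.
\end{lemma}
\begin{proof}
Suppose that $v_j=T_\rho^{\nu_j}-\id$, $1\le j\le n$, are linearly independent.
By Theorem~\ref{th:OT}(2) there are $\psi_i\in C_c^\infty$ with $\int\lr{\nabla\psi_i}{v_j}d\rho=\delta_{ij}$.
Define a bounded continuous map $f:\CC\to\R^n$ by $f(\mu)=(\int\psi_i\,d(\mu-\rho))_i$.

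For $s\in[0,1/2]^n$ put $\mu_0=\rho$, let $\mu_j$ be the point at time $s_j$ on the geodesic from $\mu_{j-1}$ to $\nu_j$, and set $\Phi(s)=\mu_n$.
Each $\mu_j$ is absolutely continuous and lies in $\CC$.
If $\pi_j$ is the optimal coupling of $\mu_{j-1}$ and $\nu_j$, then
\[
\int\psi_i\,d(\mu_j-\mu_{j-1})=s_j\int\lr{\nabla\psi_i(x)}{y-x}\,d\pi_j+O(s_j^2).
\]
By Theorem~\ref{th:OT}(3), $\Phi$ is continuous and $f(\Phi(s))=s+o(|s|)$.

Choose $\delta>0$ with $|f(\Phi(s))-s|\le\delta/4$ on $[0,\delta]^n$, and let $p$ be the center of this cube.
If $g:\CC\to\R^n$ is continuous and $|g-f|\le\delta/4$, then $s\mapsto p+s-g(\Phi(s))$ maps the cube to itself.
By Brouwer's theorem, $g$ takes the value $p$.
On a separable metric space of dimension less than $n$, any value of a continuous map into an $n$-cube can be avoided by an arbitrarily small uniform perturbation~\cite[Theorem~VI.1]{HW}.
Hence $n\le N$.
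\end{proof}

\subsection{$\varphi$-exponential function}
Let $\varphi$ be a positive continuous function on $(0,\infty)$.
The function $\ln_\varphi(s)=\int_1^sdr/\varphi(r)$ maps $(0,\infty)$ onto an interval $(l_\varphi,L_\varphi)$.
Its inverse $\exp_\varphi$ is extended by $0$ to $(-\infty,l_\varphi]$.
On $(l_\varphi,L_\varphi)$ we put
\[
m(\lambda):=\frac{\exp_\varphi(\lambda)}{\varphi(\exp_\varphi(\lambda))},
\qquad\text{so that}\qquad(\ln\circ\exp_\varphi)'=\frac1m .
\]
The space $\NN_\varphi$ consists of the densities in $\PP_2$ of the form
\[
\exp_\varphi\big(\lambda-\lr{x-v}{A(x-v)}\big),
\]
where $\lambda\in(l_\varphi,L_\varphi)$, $v\in\R^d$, and $A$ is symmetric and positive definite.
The maximum of this density is $\exp_\varphi(\lambda)$, and its covariance matrix is a multiple of $A^{-1}$.

We always assume $\NN_\varphi\neq\emptyset$.
Since $\lambda-|x|^2\le\lambda'-|x|^2/2$ for large $|x|$, the second moment is then finite for every $\lambda$.
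The normalization reads $\det A=\beta(\lambda)^d$, where
\[
\beta(\lambda):=\Big(\int_{\R^d}\exp_\varphi(\lambda-|x|^2)\,dx\Big)^{2/d}
\]
is continuous and strictly increasing.
Thus every $\lambda$ occurs, and elements with the same $\lambda$ are affine images of one another.

If $\exp_\varphi(u)$ and $\exp_\varphi(u')$ in $\NN_\varphi$ have the same mean and covariance, then $\int(\exp_\varphi(u)-\exp_\varphi(u'))(u-u')\,dx=0$, so they coincide.
Hence, for the functions $\varphi$ considered in~\cite{T}, our $\NN_\varphi$ is the space defined there.

We say that $\varphi$ is a \emph{power on $(0,M)$} if $\varphi(s)=\alpha s^q$ there, for some $\alpha>0$ and $q\in\R$.
Finiteness of the second moment then gives $q<(d+4)/(d+2)$.
The elements of $\NN_\varphi$ bounded by $M$ are then exactly the $q$-Gaussian densities bounded by $M$.
Here the \emph{$q$-Gaussian measures} are the invertible affine images of the density proportional to
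\[
(1-|x|^2)_+^{1/(1-q)}\ \ (q<1),\qquad e^{-|x|^2}\ \ (q=1),\qquad(1+|x|^2)^{1/(1-q)}\ \ (q>1).
\]

\section{Conditions on $\varphi$}
Let $u$ be a strictly concave quadratic polynomial.
If a function of $u$ is a polynomial of degree at most two on $\{u>l_\varphi\}$, then it is an affine function of $u$, as one sees on a line through the maximum point.
We use this remark twice.

\begin{lemma}\label{lem:power}
Each of the following implies that $\varphi$ is a power on $(0,M)$, where $M\le\infty$.
\begin{enumerate}
\item[\rm(1)] The function $m$ is affine on $\ln_\varphi((0,M))$. Its slope is then $1-q$.
\item[\rm(2)] There are elements of $\NN_\varphi$, all affine images of one another, whose maxima fill an interval $(M',M)$ with $M'<M$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) If the slope is $\kappa$, then $n(s)=s/\varphi(s)=m(\ln_\varphi s)$ satisfies $n'=\kappa n/s$.

(2) Take one of these elements, $\rho=\exp_\varphi(u)$, with maximum $M_1\in(M',M)$.
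For $a\in(M'/M_1,1]$, the function $a\rho$ is another of them composed with an affine map.
So $\ln_\varphi(a\rho)$ is quadratic on $\{\rho>0\}$, and hence affine in $u$.
That is, $\ln_\varphi(as)$ is affine in $\ln_\varphi(s)$ for $s\in(0,M_1)$.
Differentiating, we see that $\varphi(as)/\varphi(s)$ does not depend on $s\in(0,M_1)$.
This property is preserved under products of the numbers $a$, so it holds for all $a\in(0,1]$.
The ratio is a continuous multiplicative function of $a$, hence equal to $a^q$.
Now let $M_1\uparrow M$.
\end{proof}

The next lemma will be applied to $m$ in Section~5.

\begin{lemma}\label{lem:fuchs}
Let $S$ be an open interval, let $\beta\mapsto\lambda_\beta$ be strictly concave on an open interval $J\subset(0,\infty)$, and let $g$ be continuous on an open interval containing all the sets $\lambda_\beta-\beta S$.
If the functions $f_\beta(s)=g(\lambda_\beta-\beta s)$ on $S$ span a finite-dimensional space, then $f_\beta$ is a polynomial for some $\beta\in J$.
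\end{lemma}
\begin{proof}
Passing to a primitive, we may assume $g\in C^1$.
Shrinking $J$, we may assume that all subintervals of $J$ give the same span $W$.
At a point where $\lambda_\beta$ is differentiable, $\partial_\beta f_\beta\in W$, that is, $(s-\lambda'_\beta)f_\beta'\in W$.
Such points are dense, so any subinterval contains such points $\beta_i$ for which $f=(f_{\beta_i})_i$ is a basis of $W$.
Then
\[
f'(s)=\mathrm{diag}\big((s-\lambda'_{\beta_i})^{-1}\big)Kf(s)
\]
with a constant matrix $K$.
By strict concavity, two disjoint subintervals give two such systems for $W$ with no common pole.
At each point of $\mathbb C$ one of them is regular, so the elements of $W$ extend to entire functions.
Since $|f'(s)|\le C|f(s)|/|s|$ for large $|s|$, they have polynomial growth, and so they are polynomials.
\end{proof}

\section{Convexity in Wasserstein geometry}
\subsection{A single geodesic}
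\begin{theorem}\label{th:geo}
Let $d\ge1$, and let $\{\rho_t\}$ be a Wasserstein geodesic segment contained in $\NN_\varphi$.
Then either the $\rho_t$ are translates of one another, or $\varphi$ is a power on $(0,\sup_t\|\rho_t\|_\infty)$.
\end{theorem}

The idea is that the Jacobian along a geodesic is a polynomial in $t$.
The Taylor coefficients at the center of the ellipsoids are therefore rational in $t$, and they can be examined at times far outside the segment.

Subtracting the means, which are affine in $t$, gives again a geodesic.
So we assume
\[
\rho_t=\exp_\varphi(u_t),\qquad u_t(x)=\lambda_t-\lr{x}{A_tx}.
\]
Parametrize the segment by $[-\theta,1-\theta]$ with $0<\theta<1$, so that $t=0$ is an arbitrary interior time.
Let $\nabla\phi$ be the optimal map between the endpoints, and let $\phi^*$ be the Legendre transform of $(1-\theta)|x|^2/2+\theta\phi$.
Then $\xi=(|x|^2/2-\phi^*)/\theta$ has a Lipschitz gradient, with $-(1-\theta)^{-1}\le\nabla^2\xi\le\theta^{-1}$, and
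\[
X_t:=\id+t\nabla\xi
\]
is the optimal map from $\rho_0$ to $\rho_t$.
For interior $t$ it is a bi-Lipschitz homeomorphism of $\R^d$.
By uniqueness, $\xi$ is even on $\Omega:=\{\rho_0>0\}$.
The covariance matrix $V_t=\int X_t^{\otimes2}d\rho_0$ is a quadratic polynomial in $t$.

\begin{lemma}\label{lem:reg}
We have $\xi\in C^2(\Omega)$, and for interior $t$ and $x\in\Omega$,
\begin{equation}\label{eq:jac}
Y(t,x):=\frac1{\rho_t(X_t(x))}=\frac{\det(I_d+t\nabla^2\xi(x))}{\rho_0(x)} .
\end{equation}
Put $y(t):=Y(t,0)=1/\|\rho_t\|_\infty$.
If $y'\ne0$ on an open interval $I\ni0$ of interior times, then $m$ is $C^\infty$ on $\{\lambda_t\mid t\in I\}$, and $\xi$ is $C^\infty$ near the origin.
\end{lemma}
\begin{proof}
For each $t$, \eqref{eq:jac} holds almost everywhere by the change of variables formula.
By continuity, $\rho_t\circ X_t>0$ on $\Omega$.
Lagrange interpolation at $d+1$ times $t_j$ gives constants $a_j$ with
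\begin{equation}\label{eq:lap}
\Delta\xi=\rho_0\sum_j\frac{a_j}{\rho_{t_j}(x+t_j\nabla\xi)}\qquad\text{a.e.\ in }\Omega .
\end{equation}
The densities are $C^1$ where they are positive, so the right-hand side is locally Lipschitz.
By Schauder theory $\xi\in C^2(\Omega)$, and \eqref{eq:jac} holds everywhere.
Thus $Y$ is a polynomial in $t$ whose coefficients are $C^1$ in $x$.

Put $H(r)=\ln_\varphi(1/r)$ and $s(t,x)=\lr{X_t(x)}{V_t^{-1}X_t(x)}$.
Then $H(Y(t,x))-H(y(t))=-c_ts(t,x)$ for some $c_t>0$.
For $x\ne0$ we have $s>0$ and $\nabla_xs\ne0$.
Differentiating in $x$, in a direction $h$ with $\partial_hs\ne0$, we find $\partial_hY\ne0$ and
\begin{equation}\label{eq:boot}
H'(Y(t,x))=\big(H(Y(t,x))-H(y(t))\big)\frac{\partial_hs}{s\,\partial_hY}.
\end{equation}
For fixed $x$, the last factor is rational in $t$.

Suppose that $H\in C^k(y(I))$, and let $r\in y(I)$.
For small $x\ne0$ there is $t\in I$ with $Y(t,x)=r$ and $\partial_tY(t,x)\ne0$.
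By \eqref{eq:boot}, $H'$ is $C^k$ near $r$.
By induction $H$ is smooth on $y(I)$, which proves the claim on $m$.
Hence $\rho_t$ is smooth near the origin for $t\in I$.
Taking $t_j\in I$ in \eqref{eq:lap} and iterating the Schauder estimates, we find that $\xi$ is smooth near the origin.
\end{proof}

In the next two lemmas we assume $y'\ne0$ on $I$.
Put $B=\nabla^2\xi(0)$ and $\eta=\xi-\xi(0)-\lr{x}{Bx}/2$.
Then $\eta=O(|x|^4)$, and we write $\eta_4$ for its quartic Taylor term.
Define
\[
Q_t(x)=\frac{\lr{x}{A_tx}}{m(\lambda_t)},\qquad
\Lambda_t(r)=\int_0^r\frac{m(\lambda_t)\,dr'}{m(\lambda_t-m(\lambda_t)r')},\qquad W=\Lambda_0\circ Q_0 .
\]
Since $\ln(\rho_t(0)/\rho_t)=\Lambda_t\circ Q_t$, equation \eqref{eq:jac} becomes
\begin{equation}\label{eq:main}
\ln\det\big(I_d+t(I_d+tB)^{-1}\nabla^2\eta(x)\big)+W(x)=\Lambda_t\big(Q_t(X_t(x))\big).
\end{equation}

\begin{lemma}\label{lem:nonscalar}
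If $B$ is not a multiple of $I_d$, then $\nabla\eta=0$ on $\Omega$.
\end{lemma}
\begin{proof}
Let $b_1,\dots,b_k$, with $k\ge2$, be the distinct eigenvalues of $B$.
Let $\Pi_i$ be the projection onto the $i$th eigenspace, and $\Delta_i$ the Laplacian along it.
Let $S$ and $M_i$ be the symmetric matrices of the quadratic forms $Q_0$ and $\Delta_i\eta_4$.
With $\zeta=-1/t$ we have $t(I_d+tB)^{-1}=(B-\zeta)^{-1}$. Put
\[
F(\zeta)=S+\sum_i\frac{M_i}{b_i-\zeta},\qquad
G(\zeta)=\int\big(x+(B-\zeta)^{-1}\nabla\eta\big)^{\otimes2}d\rho_0 .
\]
Then $V_t=(I_d+tB)G(I_d+tB)$.
The quadratic part of \eqref{eq:main} reads $\lr{x}{Fx}=Q_t((I_d+tB)x)$.
Since $A_t$ is a multiple of $V_t^{-1}$, we obtain
\begin{equation}\label{eq:FG}
F=\nu G^{-1},\qquad\nu:=\tr(FG)/d .
\end{equation}
This is an identity between rational functions of $\zeta$.
The poles of $\nu$ are among the $b_i$, and $0<\nu(\infty)<\infty$.

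The linear functions and the functions $\lr{w}{\nabla\eta}$, $w\in\R^d$, form two finite-dimensional subspaces of $L^2(\rho_0)$.
They meet only in $0$, because $\nabla\eta=O(|x|^3)$.
Hence $G(\zeta)\ge cI_d$ for all real $\zeta\ne b_i$, with $c>0$ fixed.
So $G^{-1}$ has no pole on $\R\cup\{\infty\}$.

If $e$ is a unit vector in the $j$th eigenspace and $i\ne j$, then $\lr{e}{Ge}$ is bounded near $b_i$.
Since $\lr{e}{G^{-1}e}\ge1/\lr{e}{Ge}$ for real $\zeta$, we get
\[
g_{ij}:=\tr\big(\Pi_jG^{-1}(b_i)\big)>0\qquad(i\ne j).
\]
By \eqref{eq:FG}, the poles of $\nu$ are therefore simple:
\[
\nu=\nu(\infty)+\sum_i\frac{\nu_i}{b_i-\zeta},\qquad M_i=\nu_iG^{-1}(b_i),\qquad\nu_i\in\R .
\]
Now $\tr(\Pi_jM_i)=\Delta_j\Delta_i\eta_4/2$ is symmetric in $i$ and $j$, so $\nu_ig_{ij}=\nu_jg_{ji}$.
Thus the $\nu_i$ are all positive, all negative, or all zero.
As $\mathrm{Im}\,\nu=\mathrm{Im}\,\zeta\sum_i\nu_i/|b_i-\zeta|^2$, in each case $\nu$ has no zero off the real axis.

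Consequently $G^{-1}=F/\nu$ has no pole on the Riemann sphere, and $G$ is constant.
The coefficient of $(b_i-\zeta)^{-2}$ in $\tr G$ is $\int|\Pi_i\nabla\eta|^2d\rho_0$, so $\nabla\eta=0$.
\end{proof}

\begin{lemma}\label{lem:scalar}
If $B=bI_d$, then $\nabla\eta=0$ on $\Omega$.
\end{lemma}
\begin{proof}
We have $b\ne0$, since $y'(0)\ne0$.
Put $\tau=t/(1+tb)$ and $R_\tau=(1+tb)^2Q_t$.
Then \eqref{eq:main} reads
\begin{equation}\label{eq:tau}
\ln\det(I_d+\tau\nabla^2\eta(x))+W(x)=\Lambda_t(R_\tau(z)),\qquad z=x+\tau\nabla\eta(x).
\end{equation}
Its quadratic part gives $R_\tau=Q_0+\tau K$, where $K:=\Delta\eta_4$.

Write $\sum_{n\ge1}\ell_n(\tau)r^n$ for the Taylor series of $\Lambda_t$, and put $\kappa_n=(m^{n-1}m^{(n)})(\lambda_t)$.
Then, as formal series,
\begin{equation}\label{eq:ell}
\frac1{\Lambda_t'(r)}=1+\sum_{n\ge1}\frac{\kappa_n(-r)^n}{n!},\qquad
\ell_2=\frac{\kappa_1}2,\qquad\ell_3=\frac{\kappa_1^2}3-\frac{\kappa_2}6 .
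\end{equation}
The operator $D=m\,\partial_\lambda$ is differentiation with respect to $\ln\rho_t(0)$, and $\rho_t(0)=\rho_0(0)(1-b\tau)^d$.
Hence
\begin{equation}\label{eq:rec}
D=\frac{b\tau-1}{bd}\,\partial_\tau,\qquad\kappa_{n+1}=D\kappa_n-(n-1)\kappa_1\kappa_n .
\end{equation}

Expand the left-hand side of \eqref{eq:tau} as a formal series in $z$.
Each factor $\tau$ comes with at least two degrees in $z$, and with at least four if $\eta_4=0$.
The part of degree $2n$ is $\ell_n(\tau)R_\tau(z)^n$.
We conclude:
\begin{equation}\label{eq:deg}
\begin{gathered}
\ell_n(\tau)R_\tau(z)^n\text{ is a polynomial in $\tau$ of degree at most }n,\\
\text{and of degree at most $n/2$ if $\eta_4=0$.}
\end{gathered}
\end{equation}
In particular each $\ell_n$ is rational, and \eqref{eq:tau} extends coefficientwise to large $\tau$.

\emph{Step 1: $K=0$.}
Suppose not.
By \eqref{eq:deg}, each $\ell_n$ has a finite limit as $\tau\to\infty$.
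Let $\kappa=\lim\kappa_1$.
The operator $D$ sends a rational function bounded at infinity to one vanishing at infinity.
So \eqref{eq:rec} gives $\kappa_n\to0$ for $n\ge2$, and $\Lambda_t$ tends coefficientwise to
\[
\Lambda(r):=\int_0^r\frac{dr'}{1-\kappa r'} .
\]
Replacing $x$ by $x/\sqrt\tau$ in \eqref{eq:tau} and letting $\tau\to\infty$, we obtain
\begin{equation}\label{eq:cusp}
\ln\det(I_d+\nabla^2\eta_4(x))=\Lambda\big(K(x+\nabla\eta_4(x))\big)
\end{equation}
near the origin.

Let $e$ maximize $|\eta_4|$ on the unit sphere.
Then $\nabla\eta_4(e)=ae$ with $a\ne0$, and $\nabla^2\eta_4(e)e=3ae$.
By the second order condition, the eigenvalues $\mu$ of $\nabla^2\eta_4(e)$ on $e^\perp$ satisfy $\mu/a\le1$.
So $3a$ is a simple eigenvalue.
Put $x=\sqrt r\,e$ in \eqref{eq:cusp} and differentiate in $r$.
With $\mu_i$ running over all eigenvalues, this gives
\[
\sum_i\frac{\mu_i}{1+r\mu_i}=\frac{K(e)(1+ar)(1+3ar)}{C(r)},\qquad C(r):=1-\kappa K(e)\,r(1+ar)^2 .
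\]
The left-hand side has integer residues, and residue $1$ at $r_0=-1/(3a)$.
Therefore $\kappa K(e)\ne0$ and $C(r_0)=0$, and the right-hand side equals $-C'/(\kappa C)$.
Since $r_0$ is a simple zero of $C'$, it is a double zero of the cubic $C$, so $-2/\kappa=1$.
At the remaining zero of $C$ the residue is $-1/\kappa=1/2$, a contradiction.

\emph{Step 2: $\kappa_1$ is constant.}
Now $R_\tau=Q_0$, so $\ell_n$ is a polynomial of degree at most $n$.
The operator $D$ does not raise degrees.
By \eqref{eq:ell}, $\deg\ell_3=2\deg\kappa_1$ whenever $\kappa_1$ is not constant.
Hence $\kappa_1$ and $\ell_2$ have degree at most one.

As $\Delta\eta_4=0$, the coefficient of $\tau^2$ in the quartic part (in $z$) of the left-hand side of \eqref{eq:tau} is $-|\nabla^2\eta_4(z)|^2/2$.
Thus $\eta_4=0$.
Then \eqref{eq:deg} gives $\deg\ell_3\le1$, so $\kappa_1$ is a constant $\kappa$.

\emph{Step 3.}
By Step~2, $m$ is affine with slope $\kappa$ on $\{\lambda_t\mid t\in I\}$.
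Let $(\lambda_*,\lambda^*)$ be the largest interval around $\lambda_0$ on which it is affine, and put $\Omega_*=\{u_0>\lambda_*\}$.
With $\Lambda$ defined as above, $W=\Lambda\circ Q_0$ is smooth on $\Omega_*$.
For $x\in\Omega_*$ and small $\tau$, equation \eqref{eq:tau} becomes
\[
\ln\det(I_d+\tau\nabla^2\eta(x))+W(x)=W(x+\tau\nabla\eta(x)).
\]
Its second derivative at $\tau=0$ is $-|\nabla^2\eta|^2=\lr{\nabla\eta}{\nabla^2W\,\nabla\eta}$.
Since $\nabla\eta(0)=0$, Gronwall's inequality along rays gives $\nabla\eta=0$ on $\Omega_*$.

Fix $t\in I$ with $tb>0$.
Now \eqref{eq:tau} gives $\Lambda_t=\Lambda$ on $Q_0(\Omega_*)$.
By the definition of $\Lambda_t$, the function $m$ is affine on the interval $u_t(X_t(\Omega_*))$.
The infimum of $\rho_t$ on $X_t(\Omega_*)$ is $(1+tb)^{-d}\exp_\varphi(\lambda_*)$.
So this interval extends below $\lambda_*$ unless $\lambda_*=l_\varphi$.
By maximality, $\lambda_*=l_\varphi$ and $\Omega_*=\Omega$.
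\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:geo}]
By Lemma~\ref{lem:reg}, $y(t)=1/\|\rho_t\|_\infty$ is a polynomial.
If it is constant, then so is $\lambda_t$, and the $\rho_t$ are affine images of one another.
Hence $\nabla\xi=Bx$ on $\Omega$, where $B=\nabla^2\xi(0)$ satisfies $\det(I_d+tB)\equiv1$.
So $B=0$, and the centered geodesic is constant.

Otherwise, choose the origin of time so that $y'(0)\ne0$.
By Lemmas~\ref{lem:nonscalar} and~\ref{lem:scalar}, $X_t$ is linear on $\Omega$, and Lemma~\ref{lem:power}(2) applies.
\end{proof}

\begin{corollary}
Let $\rho,\rho'\in\NN_\varphi$ not be translates of each other, and let $M=\max\{\|\rho\|_\infty,\|\rho'\|_\infty\}$.
The geodesic between them lies in $\NN_\varphi$ if and only if $\varphi$ is a power on $(0,M)$.
\end{corollary}
\begin{proof}
Necessity follows from Theorem~\ref{th:geo}.
Conversely, $\rho$ and $\rho'$ are then $q$-Gaussian, and so is every point of the geodesic.
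These densities are bounded by $M$ because $\ln\det$ is concave.
\end{proof}

\begin{remark}
(1) Finitely many points on a geodesic would not be enough.
Let $\varphi(s)=s\exp\big(\varepsilon\sin(2\pi\ln s/(d\ln2))\big)$ with small $\varepsilon>0$.
Then $\ln_\varphi(2^ds)-\ln_\varphi(s)$ is constant.
So for $\sigma\in\NN_\varphi$, the geodesic $(t\id)_\sharp\sigma$ meets $\NN_\varphi$ at every $t=2^k$, $k\in\mathbb Z$.

(2) Theorem~\ref{th:geo} does not extend to polynomials of higher degree.
Let $\ln_\varphi(s)=2-s^{-\gamma}-s^{-2\gamma}$ with small $\gamma>0$.
The $(1+\gamma)$-Gaussian densities form a convex set, and each is $\exp_\varphi$ of a quartic polynomial.
\end{remark}

\subsection{Convex sets of finite dimension}
\begin{theorem}\label{th:hull}
Let $d\ge2$, and let $\CC\subset\PP_2$ be a convex set of finite dimension containing $\NN_\varphi$.
Then $\varphi$ is a power on $(0,\infty)$, and every element of $\CC$ is the image of a $q$-Gaussian measure under a possibly degenerate affine map.
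\end{theorem}

Conversely, if $\varphi$ is a power, then $\NN_\varphi$ itself is such a set.
As in~\cite{T}, we use degenerate limits of $\NN_\varphi$, but here they are carried by lines rather than points.
We also need a classical observation on ridge functions (see~\cite{DS}).

\begin{lemma}\label{lem:ridge}
Let $U\subset\R^d$ be open and connected.
For each unit vector $e$, let $f_e$ be locally integrable on the interval $\lr{U}{e}$.
Suppose that, for any $n$ pairwise non-parallel unit vectors $e_j$, the fields $f_{e_j}(\lr{x}{e_j})e_j$ are linearly dependent on $U$.
Then $f_e$ is a polynomial of degree less than $n$ for all but finitely many $e$.
\end{lemma}
\begin{proof}
Take a linear relation in which, say, the first coefficient is nonzero.
For $j\ge2$, choose $h_j$ orthogonal to $e_j$ but not to $e_1$.
Applying $\partial_{h_2}\cdots\partial_{h_n}$ in the sense of distributions gives $f_{e_1}^{(n-1)}=0$.
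So the exceptional vectors lie on fewer than $n$ lines.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:hull}]
Let $N=\dim\CC$.
Fix a spherically symmetric $\sigma\in\NN_\varphi$, and let $\sigma_1$ be its one-dimensional marginal.
For an absolutely continuous $\rho\in\PP_2$ and a unit vector $e$, let $T_e^\rho$ be the nondecreasing function pushing the law of $\lr{x}{e}$ under $\rho$ to $\sigma_1$.
Then
\[
\Theta_e^\rho(x):=T_e^\rho(\lr{x}{e})\,e
\]
is the optimal map from $\rho$ to the projection of $\sigma$ onto $\R e$.

\emph{Step 1: let $\rho\in\CC$ be absolutely continuous, and let $\rho'=(\id+\Theta_{e_0}^\rho)_\sharp\rho$ for a unit vector $e_0$.
Then each of the families $\{\Theta_e^\rho\}_e$ and $\{\Theta_e^{\rho'}\}_e$ spans a space of dimension at most $N$.}

Let $\sigma_R$ be obtained from $\sigma$ by stretching $e$ by $R$ and $e^\perp$ by $R^{-1/(d-1)}$.
This preserves volume, so $\sigma_R\in\NN_\varphi$.
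The map $T_\rho^{\sigma_R}/R$ is optimal, and its target tends to the projection of $\sigma$ onto $\R e$.
Hence
\[
(T_\rho^{\sigma_R}-\id)/R\to\Theta_e^\rho\quad\text{in }L^2(\rho;\R^d)\text{ as }R\to\infty ,
\]
and Lemma~\ref{lem:dim} gives the claim for $\rho$.

For $e=e_0$, let $\rho_R\in\CC$ be the point at time $1/R$ on the geodesic from $\rho$ to $\sigma_R$.
Then $\rho_R\to\rho'$, and all these measures are absolutely continuous.
By Theorem~\ref{th:OT}(3), for any $e_1,\dots,e_{N+1}$, the joint law of $(\id,\Theta_{e_1}^{\rho_R},\dots,\Theta_{e_{N+1}}^{\rho_R})$ under $\rho_R$ converges to the corresponding law for $\rho'$.
Indeed, each limit point is concentrated on the graph of the limiting maps.
Normalized linear relations thus pass to the limit.

\emph{Step 2: if $\rho\in\CC$ has a density which is positive on a connected open set $U$ and zero elsewhere, then $\rho$ is an affine image of $\sigma$.}

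By Step~1 and Lemma~\ref{lem:ridge}, $T_e^\rho$ is a polynomial of degree at most $N$ on $\lr{U}{e}$ for all but finitely many $e$.
Since $T^\rho_e(r)$ is continuous in $e$, this holds for every $e$.

Fix $e$, and write $T=T_e^\rho$.
The map $\id+\Theta_e^\rho$ is a diffeomorphism of $U$ onto its image, so the same argument applies to $\rho'=(\id+\Theta_e^\rho)_\sharp\rho$.
Hence $T_e^{\rho'}$ is a polynomial too, and
\[
T_e^{\rho'}(r+T(r))=T(r).
\]
If $\deg T\ge2$, comparing degrees shows that $T_e^{\rho'}$ is affine, and then the identity makes $T$ affine.
So $T$ is affine in any case.

Thus every marginal of $\rho$ is an affine image of $\sigma_1$.
It follows that $\rho$ has the same marginals as the affine image of $\sigma$ with the same mean and covariance.
By the Cram\'er--Wold theorem, the two measures coincide.

Step~2 applies to every element of $\NN_\varphi$.
By Lemma~\ref{lem:power}(2), $\varphi$ is a power and $\sigma$ is $q$-Gaussian.
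Now let $\mu\in\CC$ be arbitrary, and put $v=T_\sigma^\mu-\id$ and $\Omega=\{\sigma>0\}$.
Write $\Ex$ for expectation under $\sigma$, and put
\[
Z=\lr{x}{e},\qquad\delta_e(Z)=\Ex[\lr{v}{e}\mid Z].
\]

\emph{Step 3: for all but finitely many $e$, the function $\delta_e$ is a polynomial of degree at most $n:=N+d^2$.}

For $0<t<1$, the measure $\mu_t=(\id+tv)_\sharp\sigma$ lies in $\CC$ and is absolutely continuous. Put
\[
Z_t=\lr{x+tv}{e},\qquad w_{t,e}=\big(Z_t-T_e^{\mu_t}(Z_t)\big)/t .
\]
Then $\|w_{t,e}\|_{L^2(\sigma)}=W_2(\mathrm{law}(Z_t),\sigma_1)/t$.
We claim that this ratio tends to $\|\delta_e\|_{L^2(\sigma_1)}$ as $t\downarrow0$.
Both quantities make sense for every $v\in L^2(\sigma;\R^d)$ and are $1$-Lipschitz in $v$.
So it suffices to treat $v\in C_c^\infty(\Omega;\R^d)$.
In that case $Z_t$ has density $\sigma_1-t(\sigma_1\delta_e)'+O(t^2)$, equal to $\sigma_1$ outside a fixed compact subinterval of $\{\sigma_1>0\}$.
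The monotone map from $\sigma_1$ to it is then $r+t\delta_e(r)+O(t^2)$, which proves the claim.

The variable $T_e^{\mu_t}(Z_t)=Z+t(\lr{v}{e}-w_{t,e})$ has the same law as $Z$.
Taylor's formula gives $\Ex[\psi'(Z)(\lr{v}{e}-w_{t,e})]=O(t)$ for all $\psi\in C_c^\infty(\R)$.
So every weak limit point $w$ of $w_{t,e}$ satisfies $\Ex[w\mid Z]=\delta_e(Z)$.
It also satisfies $\|w\|\le\|\delta_e\|$, and hence $w=\delta_e(Z)$.

Take $n+1$ directions $e_j$.
By Step~1, there is a unit vector $a=a(t)\in\R^{n+1}$ with
\[
\sum_ja_j\Theta_{e_j}^{\mu_t}=0\qquad\text{and}\qquad\sum_ja_j\,e_j\otimes e_j=0 .
\]
Together these give $\sum_ja_jw_{t,e_j}e_j=0$.
Letting $t\to0$ along a subsequence, we find that the fields $\delta_{e_j}(\lr{x}{e_j})e_j$ are linearly dependent on $\Omega$.
Now apply Lemma~\ref{lem:ridge}.

\emph{Step 4: $v$ is smooth on $\Omega$.}

The Fourier transform of $\Div(\sigma v)$ at $ke$, $k\in\R$, is
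\begin{equation}\label{eq:four}
ik\int_\R e^{-ikr}\delta_e(r)\sigma_1(r)\,dr .
\end{equation}
Suppose first that $q\ge1$.
Then $\sigma_1$ is Gaussian or proportional to a negative power of $1+cr^2$.
The polynomials $\delta_e$ of Step~3 lie in a bounded subset of a finite-dimensional subspace of $L^2(\sigma_1)$.
Hence each derivative of $\delta_e\sigma_1$ is bounded in $L^1$, uniformly in $e$.
So \eqref{eq:four} decays faster than any power of $|k|$, and $\Div(\sigma v)$ is smooth.
Since $v$ is a gradient, it is smooth by elliptic regularity.

Suppose next that $q<1$, so that $\Omega$ is a ball of radius $R$.
Given $Z$, the component of $x$ orthogonal to $e$ is $\sqrt{R^2-Z^2}$ times a symmetric random vector of fixed law.
So $\Ex[\,\cdot\mid Z]$ maps polynomials to polynomials without raising the degree.
Let $\nabla p$ be the orthogonal projection of $v$, in $L^2(\sigma;\R^d)$, onto the gradients of polynomials of degree at most $n+1$.
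For all but finitely many $e$, the function $\Ex[\lr{v-\nabla p}{e}\mid Z]$ is a polynomial of degree at most $n$.
It is orthogonal to $1,Z,\dots,Z^n$, so it vanishes.
Formula \eqref{eq:four} for $v-\nabla p$ gives $\Div(\sigma(v-\nabla p))=0$.
By Theorem~\ref{th:OT}(2), $v=\nabla p$.

In both cases $\id+v/2$ is a diffeomorphism of $\Omega$ onto its image.
By Step~2, $\mu_{1/2}$ is an affine image of $\sigma$.
So the optimal map $\id+v/2$ is affine, and so is $T_\sigma^\mu$.
\end{proof}

\begin{remark}
The second conclusion of Theorem~\ref{th:hull} fails for $d=1$.
There, any finitely many quantile functions can be added to those of the Gaussian measures to generate a finite-dimensional convex set.
We do not know whether the first conclusion holds for $d=1$.
\end{remark}

\section{Stability under an evolution equation}
Let $d\ge1$, $c\in\R$ and $\Psi(x)=c|x|^2$. We consider
\begin{equation}\label{eq:flow}
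\partial_t\rho=\Div\big(\rho\nabla(\ln_\varphi\rho+\Psi)\big)=\Delta P(\rho)+\Div(\rho\nabla\Psi),\qquad P'(s)=\frac s{\varphi(s)} .
\end{equation}
The equation in~\cite{T} corresponds to one particular $c>0$.
A \emph{solution} is a continuous function of $(t,x)$ satisfying \eqref{eq:flow} in the sense of distributions on the set where it is positive.
A set of densities is \emph{stable} if each of its elements is the initial value of a solution that stays in the set for some positive time.
This is a weaker requirement than that of~\cite{T}.

Let $E$ be a finite-dimensional space of continuous functions on $\R^d$ containing the constants.
We call $u\in E$ \emph{admissible} if $u<L_\varphi$ and $\exp_\varphi(u)\in\PP_2$.
These densities form the \emph{$\varphi$-exponential family} $\MM_\varphi(E)$ with statistics $E$.
If $E$ is the space of polynomials of degree at most two, then $\MM_\varphi(E)=\NN_\varphi$.
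We put
\[
\FF(u):=m(u)\Delta(u+\Psi)+\lr{\nabla u}{\nabla(u+\Psi)} .
\]

\begin{lemma}\label{lem:tan}
Let $\rho_t=\exp_\varphi(u_t)$, $0\le t<\delta$, be a solution with each $u_t\in E$ admissible.
Let $U$ be a bounded open set whose closure lies in $\{\rho_0>0\}$.
Then, as $t\downarrow0$, the quotient $(u_t-u_0)/t$ converges on $U$ to some $w\in E$, and
\begin{equation}\label{eq:tan}
\Delta P(\rho_0)+\Div(\rho_0\nabla\Psi)=\varphi(\rho_0)w\quad\text{in }U
\end{equation}
in the sense of distributions.
If $u_0\in C^2(U)$, then $w=\FF(u_0)$ on $U$.
\end{lemma}
\begin{proof}
Put $w_t=(u_t-u_0)/t$.
On $U$ we have $(\rho_t-\rho_0)/t=a_tw_t$, with $a_t\to\varphi(\rho_0)$ uniformly.
By \eqref{eq:flow}, $a_tw_t$ converges as a distribution to the left-hand side of \eqref{eq:tan}.
If $w_t$ were unbounded in the finite-dimensional space $E|_U$, normalizing would give $w\ne0$ with $\varphi(\rho_0)w=0$.
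So $w_t$ is bounded.
Every limit point satisfies \eqref{eq:tan}, which determines it on $U$.
The last claim follows from $\nabla P(\rho_0)=\rho_0\nabla u_0$.
\end{proof}

\begin{theorem}\label{th:sol}
Let $\{\rho_t\}$ be a solution of \eqref{eq:flow} contained in $\NN_\varphi$, on any nondegenerate time interval.
Then either every $\rho_t$ is a translate of one stationary density $\exp_\varphi(\lambda-\Psi)$, or $\varphi$ is a power on $(0,\sup_t\|\rho_t\|_\infty)$.
\end{theorem}
\begin{proof}
Write $\rho_t=\exp_\varphi(u_t)$ with $u_t=\lambda_t-\lr{x-v_t}{A_t(x-v_t)}$.
By Lemma~\ref{lem:tan}, the coefficients of $u_t$ are continuous and have continuous right derivatives, so they are $C^1$.
On $\{\rho_t>0\}$ we have
\begin{equation}\label{eq:quad}
\partial_tu_t=2(cd-\tr A_t)\,m(u_t)+\lr{\nabla u_t}{\nabla(u_t+\Psi)} .
\end{equation}
At $x=v_t$ this gives $\lambda_t'=2(cd-\tr A_t)m(\lambda_t)$.

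If $\lambda_t'\ne0$, then \eqref{eq:quad} shows that $m(u_t)$ is a polynomial of degree at most two.
So $m$ is affine on $(l_\varphi,\lambda_t)$.
Unless $\lambda_t$ is constant, its values at such times come arbitrarily close to $\sup_t\lambda_t$, and Lemma~\ref{lem:power}(1) applies.

If $\lambda_t$ is constant, then $\tr(A_t-cI_d)=0$ for all $t$, and \eqref{eq:quad} gives $A_t'=-4A_t(A_t-cI_d)$.
Taking traces, we get $\tr\big((A_t-cI_d)^2\big)=0$, so $A_t=cI_d$.
\end{proof}

From now on $\varphi$ is strictly increasing, as in~\cite{T}.
Then $\exp_\varphi$ is convex on $(-\infty,L_\varphi)$ and strictly convex on $(l_\varphi,L_\varphi)$.
We assume that $E$ contains $E_1:=\mathrm{span}\{1,|x|^2\}$, and we write $B_R=\{|x|<R\}$.

\begin{lemma}\label{lem:pert}
Let $R>0$, and let $u\in E$ satisfy $u<L_\varphi$ and $\int(1+|x|^2)\exp_\varphi(u)\,dx<\infty$.
For every small $\varepsilon>0$ there are three non-collinear $\pi\in E_1$ such that $\varepsilon u+\pi$ is admissible and greater than $l_\varphi$ on $\overline{B_R}$.
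\end{lemma}
\begin{proof}
Let $\mathcal Q$ be the open convex set of functions $\lambda-\beta|x|^2$ with $\beta>0$, $\lambda<L_\varphi$ and $\lambda-\beta R^2>l_\varphi$.
It contains $\pi_0$ and $\pi_1$ with
\[
\int\exp_\varphi(\pi_0)\,dx<1<\int\exp_\varphi(\pi_1)\,dx .
\]
For $\pi_1$, take $\beta$ small.
For $\pi_0$, take $\beta$ large if $l_\varphi=-\infty$, and otherwise take $l_\varphi+\beta(R^2+1-|x|^2)$ with $\beta$ small.

Let $\mathcal Q'\Subset\mathcal Q$ be an open convex set containing $\pi_0$ and $\pi_1$.
For small $\varepsilon$ and all $\pi\in\mathcal Q'$, the function $\varepsilon u+(1-\varepsilon)\pi$ exceeds $l_\varphi$ on $\overline{B_R}$.
By convexity, its $\varphi$-exponential has a finite second moment and a finite mass $h(\pi)$, and $h$ is strictly convex on $\mathcal Q'$.
For small $\varepsilon$ we have $h(\pi_0)<1$ by convexity, and $h(\pi_1)>1$ by Fatou's lemma.
So $\{h=1\}$ is infinite, and it meets each line in at most two points.
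\end{proof}

\begin{theorem}\label{th:stable}
Let $\varphi$ be strictly increasing, and let $E$ be a finite-dimensional space of continuous functions containing $1$ and $|x|^2$.
If $\MM_\varphi(E)$ is stable under \eqref{eq:flow}, then $\varphi(s)=\alpha s^q$ with $\alpha>0$ and $0<q<(d+4)/(d+2)$, and $\MM_\varphi(E)$ consists of $q$-Gaussian measures.
\end{theorem}
\begin{proof}
Replacing $E$ by the span of its admissible elements, which contains $E_1$, we assume that these span $E$.

For large $R$, restriction to $B_R$ is injective on $E$.
So a function that agrees with an element of $E$ on every ball belongs to $E$.
The polynomials that agree with an element of $E$ on $B_R$ form a finite-dimensional space which decreases with $R$.
Hence there is $R_0$ such that every polynomial agreeing with an element of $E$ on $B_{R_0}$ belongs to $E$.

\emph{Step 1: $m$ is a polynomial.}

Let $\beta\mapsto\lambda_\beta$ be the inverse of $\lambda\mapsto\beta(\lambda)$, so that $u_\beta=\lambda_\beta-\beta|x|^2$ is admissible.
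The average of two different $u_\beta$ gives mass less than one, so $\lambda_\beta$ is strictly concave.
By Lemma~\ref{lem:tan},
\[
\FF(u_\beta)=2d(c-\beta)\,m(\lambda_\beta-\beta|x|^2)+4\beta(\beta-c)|x|^2
\]
agrees with an element of $E$ on each compact subset of $\{u_\beta>l_\varphi\}$.

Given a compact interval $K\subset(l_\varphi,L_\varphi)$, choose $\beta_0\ne c$ with $\lambda_{\beta_0}>\max K$.
There is a bounded open interval $S\subset(0,\infty)$ such that $K\subset\lambda_\beta-\beta S$ and $\lambda_\beta-\beta\overline S\subset(l_\varphi,L_\varphi)$ for all $\beta$ near $\beta_0$.
Restricting to a ray shows that the functions $s\mapsto m(\lambda_\beta-\beta s)$ on $S$ span a finite-dimensional space.
By Lemma~\ref{lem:fuchs}, $m$ is a polynomial on $K$, and hence on $(l_\varphi,L_\varphi)$.

\emph{Step 2: $\varphi$ is a power.}

Suppose that $k=\deg m\ge2$.
Let $n\ge1$ be the largest degree in $|x|^2$ of a polynomial in $|x|^2$ belonging to $E$.
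Apply Lemma~\ref{lem:pert} to such a polynomial with negative leading coefficient and maximum less than $L_\varphi$.
We obtain an admissible polynomial $u$ of degree $n$ in $|x|^2$, with $u>l_\varphi$ on $\overline{B_{R_0}}$.
The function $\Delta(u+\Psi)$ has degree $n-1$ in $|x|^2$; if $n=1$, we choose $\pi$ so that it is nonzero.
By Lemma~\ref{lem:tan}, $\FF(u)\in E$.
But $\FF(u)$ has degree $kn+n-1>n$, a contradiction.

So $m(\lambda)=\kappa\lambda+m_0$.
By Lemma~\ref{lem:power}(1), $\varphi$ is a power, and $\kappa=1-q\in(-2/(d+2),1)$.

\emph{Step 3: $E$ consists of polynomials.}

Let $u$ be admissible and $R>0$, and apply \eqref{eq:tan} to the functions $\varepsilon u+\pi$ of Lemma~\ref{lem:pert}.
Since $P$ is smooth with $P'>0$, elliptic regularity shows that $u$ is locally H\"older continuous.
It also shows that $E\subset C^{j,1/2}_{\rm loc}$ implies $u\in C^{j+1,1/2}_{\rm loc}$.
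As the admissible elements span $E$, we get $E\subset C^\infty$.

Put $D_\pi u=\kappa\pi\Delta u+2\lr{\nabla\pi}{\nabla u}$, with $m$ extended affinely to $\R$.
For $\pi\in E_1$, a direct expansion gives
\[
\FF(\varepsilon u+\pi)-\FF(\varepsilon u)-\varepsilon D_\pi u\in\mathrm{span}\{u,1,|x|^2\}\subset E .
\]
So $\FF(\varepsilon u)+\varepsilon D_\pi u$ lies in $E|_{B_R}$ for three non-collinear $\pi$, and hence for all $\pi\in E_1$.
This holds for all small $\varepsilon$ and all $R$.
Taking the part linear in $\pi$, and the coefficient of $\varepsilon^2$, we obtain
\begin{equation}\label{eq:inv}
D_\pi u\in E\quad(\pi\in E_1),\qquad\kappa u\Delta u+|\nabla u|^2\in E .
\end{equation}
Thus $E$ is invariant under $\kappa\Delta$ and under $D:=\kappa|x|^2\Delta+4\EE$, where $\EE=\lr{x}{\nabla}$.

Both operators act on the quotient $\bar E$ of $E$ by its polynomial elements.
Suppose that $\bar E\ne0$.
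If $\kappa\ne0$, the identity $[\Delta,[\Delta,D]]=8\kappa\Delta^2$ shows that $\tr\Delta^j=0$ on $\bar E$ for all $j\ge2$, so $\Delta$ is nilpotent on $\bar E$.
In every case, then, the kernel of $\kappa\Delta$ on $\bar E$ is nonzero.
Since $\Delta\EE=(\EE+2)\Delta$, the operator $D$ preserves this kernel, and it acts there as $4\EE$ modulo polynomials.
Hence there are a non-polynomial $u\in E$ and a nonzero polynomial $p$ such that $p(\EE)u$ is a polynomial.

Let $j$ exceed the degree of $p(\EE)u$ and the real parts of the roots of $p$.
Let $w$ be $u$ minus its Taylor polynomial of order $j$ at the origin.
Then $p(\EE)w$ is a polynomial of degree at most $j$ and is $O(|x|^{j+1})$, so it vanishes.
On each ray, $w$ is therefore a combination of functions $r^a(\ln r)^i$ with $\mathrm{Re}\,a<j$.
As $w=O(r^{j+1})$, we get $w=0$, a contradiction.

\emph{Step 4: the degree is at most two.}

Let $u$ be an admissible element of maximal degree $n$, and let $f$ be its leading homogeneous part.
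If $n\ge3$, then $2n-2>n$, and \eqref{eq:inv} forces $\kappa f\Delta f+|\nabla f|^2=0$.
Integrate over the unit sphere, and write $\nabla_S$ for the tangential gradient:
\[
n\big(n+\kappa(n+d-2)\big)\int f^2+(1-\kappa)\int|\nabla_Sf|^2=0 .
\]
Both coefficients are positive, because $-2/(d+2)<\kappa<1$.
So $f=0$, a contradiction.
Thus $\MM_\varphi(E)\subset\NN_\varphi$.
\end{proof}

\begin{remark}
In contrast with Theorem~\ref{th:hull}, the exponential structure is needed here.
For $\varphi(s)=s$, the mixtures of two Gaussian measures form a finite-dimensional stable set containing $\NN_\varphi$.
We have not treated $\varphi$-exponential families whose statistics do not include $|x|^2$.
\end{remark}

\begin{thebibliography}{99}
\bibitem{AGS} L.~Ambrosio, N.~Gigli and G.~Savar\'e, \emph{Gradient flows in metric spaces and in the space of probability measures}, 2nd ed., Birkh\"auser, 2008.
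\bibitem{AR} J.~Ansari and L.~R\"uschendorf, Quadratic Wasserstein transport for elliptical distributions, arXiv:2611.32773.
\bibitem{BCMR} E.~del Barrio, J.~A.~Cuesta-Albertos, C.~Matr\'an and D.~Rodr\'iguez-V\'itores, Choosing the basis to compare multivariate distributions: bases, copulas and optimal transport, arXiv:2611.11004.
\bibitem{DM} J.~Denzler and R.~J.~McCann, Nonlinear diffusion from a delocalized source: affine self-similarity, time reversal, \& nonradial focusing geometries, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire {\bf 25} (2008), 865--888.
\bibitem{DS} P.~Diaconis and M.~Shahshahani, On nonlinear functions of linear combinations, SIAM J. Sci. Statist. Comput. {\bf 5} (1984), 175--191.
\bibitem{GS} V.~A.~Galaktionov and S.~R.~Svirshchevskii, \emph{Exact solutions and invariant subspaces of nonlinear partial differential equations in mechanics and physics}, Chapman \& Hall/CRC, 2007.
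\bibitem{G} M.~Gelbrich, On a formula for the $L^2$ Wasserstein metric between measures on Euclidean and Hilbert spaces, Math. Nachr. {\bf 147} (1990), 185--203.
\bibitem{HW} W.~Hurewicz and H.~Wallman, \emph{Dimension theory}, Princeton University Press, 1941.
\bibitem{N} J.~Naudts, Estimators, escort probabilities, and $\phi$-exponential families in statistical physics, J. Inequal. Pure Appl. Math. {\bf 5} (2004), Article 102.
\bibitem{OW} A.~Ohara and T.~Wada, Information geometry of $q$-Gaussian densities and behaviors of solutions to related diffusion equations, J. Phys. A {\bf 43} (2010), 035002.
\bibitem{S} S.~R.~Svirshchevskii, Exact solutions of a nonlinear diffusion equation on polynomial invariant subspace of maximal dimension, arXiv:2109.10786.
\bibitem{qT} A.~Takatsu, Wasserstein geometry of porous medium equation, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire {\bf 29} (2012), 217--232.
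\bibitem{T} A.~Takatsu, Behaviors of $\varphi$-exponential distributions in Wasserstein geometry and an evolution equation, SIAM J. Math. Anal. {\bf 45} (2013), 2546--2556. Statement numbers refer to arXiv:1109.6776.
\bibitem{V} C.~Villani, \emph{Optimal transport, old and new}, Springer, 2009.
\end{thebibliography}

\end{document}
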